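\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Nod}{\mathbf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Free boundary CMC annuli by bifurcation]{A short construction of non-rotational free boundary CMC annuli in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constant mean curvature, free boundary, nodoid, bifurcation, Jacobi fields, spherical curvature lines}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cerezo, Fern\'andez and Mira: for each $n\geq 2$, the unit ball of $\R^3$ contains a real analytic family of embedded free boundary CMC annuli that are foliated by spherical curvature lines and have a prismatic symmetry group of order $4n$. The annuli bifurcate from a nodoid, which we locate by Sturm comparison. The spherical curvature lines are not imposed. They appear because two Jacobi fields are forced to be proportional.
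\end{abstract}

\maketitle

\section{Introduction}

A compact embedded surface that splits the unit ball $\B^3\subset\R^3$ into two regions of given volumes is stationary for area when it has constant mean curvature (CMC) and meets $\partial\B^3$ at a right angle. Such \emph{free boundary} CMC surfaces are the solutions to the \emph{partitioning problem}. Nitsche \cite{Nit} showed that the disk-type solutions are totally umbilic, and asserted that the annular ones are rotational. Wente \cite{W2} found immersed counterexamples, and asked about the embedded case. For embedded minimal annuli, rotational symmetry is proved in the recent preprints \cite{CG,PZ}. For non-zero mean curvature, Cerezo, Fern\'andez and Mira \cite{CFM} showed that it fails. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{CFM}]\label{th:main}
Let $n\geq 2$ be an integer. There is a real analytic family $\A_n(\mu)$, $\mu\in[0,\varepsilon)$, of compact CMC annuli with the following properties.
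\begin{enumerate}
\item They lie in the closed unit ball $\B^3$, and their boundaries lie in $\partial\B^3$.
\item They are embedded.
\item They are orthogonal to $\partial\B^3$ along their boundaries.
\item One of their two families of curvature lines is spherical, i.e., each of its curves lies in a sphere or a plane.
\item They are invariant under reflection in the plane $x_3=0$ and in $n$ equiangular planes through the $x_3$-axis.
\item $\A_n(0)$ is a piece of a nodoid. For $\mu>0$, the full symmetry group of $\A_n(\mu)$ is the prismatic group $D_n\times\Z_2$ of order $4n$. In particular, $\A_n(\mu)$ is then not rotational.
\end{enumerate}
\end{theorem}

The proof in \cite{CFM}, like its extension to other space forms in \cite{CFM2}, starts from property (4). Following Wente \cite{W}, it builds a three-parameter family of CMC surfaces with spherical curvature lines. It must then close these lines, make the contact angle right, and make the two boundary spheres agree. This requires the study of a period map, the separation of variables in a Hamiltonian system, and a comparison of two hyperelliptic integrals.

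We argue in the opposite order, and need none of these steps. We perturb a nodoid among closed annuli whose boundary already lies in one sphere. The linearized problem is settled by comparison with two explicit functions, the support function and the distance to the axis. Property (4) comes last. The obstruction to it is a function $W$ whose differential is a Wronskian of two Jacobi fields, and on our annuli these fields lie in a space of dimension at most one. The method also shows that the mean curvature $H_n$ of our nodoid $\A_n(0)$ satisfies
\begin{equation}\label{Hn}
\frac n2-\frac78<H_n<\frac n2 .
\end{equation}

Several ingredients come from earlier work. That the annuli can be viewed as a bifurcation of nodoids is pointed out in \cite{CFM}. Bifurcation theory was applied to complete nodoids by Mazzeo and Pacard \cite{MP}, and to nodoids with fixed boundary by Koiso, Palmer and Piccione \cite{KPP}. Our reduction to a scalar equation is the usual Lyapunov--Schmidt one, with the trivial branch divided out as in \cite{CR}; see \cite{BPS} for deformations of free boundary CMC surfaces. Our Fourier analysis parallels that of the critical catenoid in \cite{SZ,Tr}, and both comparison functions also play a role for minimal annuli in \cite{PZ}. The two Jacobi fields belong to the hierarchy of Pinkall and Sterling \cite{PS}, and Kilian and Smith \cite{KS} proved that they satisfy the linearized boundary condition. It is also known that spherical curvature lines correspond to solutions of type two in this hierarchy, see \cite[Section 1]{CFM2}. Detecting a special foliation through a Jacobi field goes back to Shiffman \cite{Sh}. We do not rely on any of these results: all that we need about the two fields follows from the identity \eqref{key}. We quote only classical surface theory, standard elliptic theory, the analytic implicit function theorem and Puiseux's theorem.

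The paper is organized as follows. Section \ref{sec:2} treats the nodoids and their linearized problem. Section \ref{sec:3} gives the criterion for spherical curvature lines. Theorem \ref{th:main} is proved in Section \ref{sec:4}, and Section \ref{sec:5} contains the proof of \eqref{Hn} and some comments.

\section{Free boundary nodoids and their Jacobi fields}\label{sec:2}

We normalize the mean curvature to $H=(\kappa_1+\kappa_2)/2=1/2$, and let the radius $R$ of the ball vary. Its center is always the origin. If $\Sigma$ is a free boundary CMC annulus in this ball, with exterior unit conormal $\nu$, we write
\begin{equation}\label{jac}
\cJ w:=\Big(\Delta_\Sigma w+(\kappa_1^2+\kappa_2^2)w,\ (w-R\,\partial_\nu w)|_{\partial\Sigma}\Big).
\end{equation}
By a \emph{Jacobi field} we mean an element of $\ker\cJ$, so the boundary condition is included.

\subsection{The nodoids}
Given $k>1$, define functions $\phi,r,z$ of $u\in\R$ by
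\[
\phi'=\sqrt{k^2-\sin^2\phi},\quad \phi(0)=0,\qquad r=\phi'-\cos\phi>0,\qquad z=\int_0^u r\cos\phi .
\]
Then $r$ is even, $\phi$ and $z$ are odd, $\phi''=-\sin\phi\cos\phi$ and $r'=r\sin\phi$. Hence the rotational surface in $\mathbb{C}\times\R=\R^3$ with position and unit normal
\[
\psi(u,v)=(re^{iv},z),\qquad N(u,v)=(\cos\phi\,e^{iv},-\sin\phi)
\]
has metric $r^2(du^2+dv^2)$ and principal curvatures $\kappa_1=\phi'/r>\kappa_2=-\cos\phi/r$. So $H=1/2$. As the tangent angle $\phi$ of the profile curve increases without bound, the surface is a nodoid. Its necksize is $r(0)=k-1$.

The normal and tangential components of $\psi$ are $h=r\cos\phi-z\sin\phi$ and $g=r\sin\phi+z\cos\phi$. They satisfy
\begin{equation}\label{hg}
h'=-\phi'g,\qquad g'=r+\phi'h,\qquad g\sin\phi+h\cos\phi=r,\qquad (|\psi|^2)'=2rg .
\end{equation}
While $0<\phi\leq\pi/2$ we have $z,g>0$, and so $h'<0$. Also, $h(0)>0$, and $h=-z<0$ when $\phi=\pi/2$. Thus $h$ has a first positive zero $\tau=\tau(k)$, with $\phi(\tau)<\pi/2$. This zero is simple, so it is analytic in $k$. Let $R=R(k):=g(\tau)$. Then
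\begin{equation}\label{bdry}
(r,z)=R\,(\sin\phi,\cos\phi)\qquad\text{at } u=\tau .
\end{equation}
Both $z$ and $|\psi|$ have positive derivative on $(0,\tau]$. Therefore the piece $\Nod_k$ of the nodoid given by $|u|\leq\tau$ is an embedded free boundary annulus in the ball of radius $R$, and its interior lies in the open ball.

\subsection{The linearized problem}
On $\Nod_k$, the operator \eqref{jac} is
\[
\cJ_kw=\Big(r^{-2}(w_{uu}+w_{vv}+qw),\ \big(w-\tfrac{r}{r'}\,w_u\big)\big|_{u=\pm\tau}\Big),\qquad q:=\phi'^2+\cos^2\phi .
\]
From \eqref{hg} we get $h''=\cos\phi\,(r-h\cos\phi)-\phi'(r+\phi'h)$, and from $r'=r\sin\phi$ we get $r''=r(\sin^2\phi+\phi'\cos\phi)$. That is,
\begin{equation}\label{comp}
h''+qh=-r^2,\qquad r''+qr=Vr,\qquad V:=k^2+\cos^2\phi+\phi'\cos\phi .
\end{equation}
On $[0,\tau]$ we have $0<\cos\phi\leq1$ and $0<\phi'\leq k$. Since $k>1$, it follows that
\begin{equation}\label{V}
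k^2<V\leq k^2+k+1<(k+3/4)^2 .
\end{equation}

\begin{lemma}\label{lem:sturm}
For each integer $j\geq0$, the equation $\xi''+(q-j^2)\xi=0$ has a unique even solution $\xi_j$ with $\xi_j(\tau)=1$. The number $b_j(k):=1-\frac{r}{r'}\xi_j'\big|_{u=\tau}$ is analytic in $k$, and
\[
b_j(k)>0\ \text{ if } j\leq k,\qquad b_j(k)<0\ \text{ if } j\geq k+3/4 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the solution with $\xi(0)=1$, $\xi'(0)=0$. By \eqref{comp}, $(\xi'h-\xi h')'=(j^2h+r^2)\xi$. If $\xi$ had a first zero $u_0\in(0,\tau]$, integration over $[0,u_0]$ would give $\xi'(u_0)h(u_0)>0$. This is impossible, since $\xi'(u_0)\leq0\leq h(u_0)$. So $\xi_j=\xi/\xi(\tau)$ is well defined, analytic in $k$, and positive on $[0,\tau]$. Using \eqref{comp} again,
\[
r'(\tau)\,b_j(k)=\big[r'\xi_j-r\xi_j'\big]_0^\tau=\int_0^\tau (V-j^2)\,r\,\xi_j\,du .
\]
As $r'(\tau)>0$, the signs follow from \eqref{V}.
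\end{proof}

\begin{corollary}\label{cor:modes}
Let $n\geq2$ be an integer.
\begin{enumerate}
\item The function $b_n$ changes sign at some $k_n\in(n-3/4,n)$.
\item Let $k\in(n-3/4,n)$. Assume that $w\in C^2(\Nod_k)$ is even in $u$ and that $\cJ_kw=(0,\lambda\cos nv)$ with $\lambda\in\R$. Then there are $c,\tilde c\in\R$ such that
\[
w=\xi_n(u)(c\cos nv+\tilde c\sin nv),\qquad \lambda=c\,b_n(k).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) holds because $b_n$ is analytic and $b_n(n-3/4)<0<b_n(n)$. In (2), the Fourier coefficients of $w$ with respect to $v$ are even solutions of the equations in Lemma \ref{lem:sturm}. So the $j$-th Fourier component of $w$ is $\xi_j(u)(c_j\cos jv+\tilde c_j\sin jv)$, and that of the boundary term of $\cJ_kw$ is $b_j(k)(c_j\cos jv+\tilde c_j\sin jv)$. By the lemma, $b_j(k)\neq0$ for all $j\neq n$, and the claim follows.
\end{proof}

\section{A criterion for spherical curvature lines}\label{sec:3}

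Let $X:\Sigma\to\R^3$ be a free boundary annulus with $H=1/2$ in the ball of radius $R$, smooth up to the boundary and analytic in the interior. Assume that $\kappa_1>\kappa_2$ everywhere, and that there is a global orthonormal frame $e_1,e_2$ of corresponding principal directions, with $e_2$ tangent to $\partial\Sigma$.

Define $\omega$ by $e^{-2\omega}=\kappa_1-\kappa_2$. By the Codazzi equations, the global vector fields $\partial_x:=e^\omega e_1$ and $\partial_y:=e^\omega e_2$ commute. Locally they are the coordinate fields of the usual conformal curvature line parameters, in which the metric is $e^{2\omega}(dx^2+dy^2)$. The Gauss equation is
\begin{equation}\label{gauss}
\omega_{xx}+\omega_{yy}+\tfrac12\sinh2\omega=0,
\end{equation}
and along the $y$-curves we have
\begin{equation}\label{frame}
(e_1)_y=\kappa_gX_y,\quad N_y=-\kappa_2X_y,\qquad\text{where}\quad \kappa_g=e^{-\omega}\omega_x,\quad \kappa_2=\tfrac12(1-e^{-2\omega}).
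\end{equation}
On each boundary component $\nu=\pm e_1$ and $X=R\nu$, so $\kappa_g=\pm1/R$ is constant there. Consequently, $w$ is a Jacobi field if and only if
\begin{equation}\label{jac2}
Lw:=w_{xx}+w_{yy}+\cosh(2\omega)\,w=0\ \text{ in }\Sigma,\qquad w_x=\omega_xw\ \text{ on }\partial\Sigma .
\end{equation}
Consider the globally defined functions
\begin{equation}\label{fS}
f:=\omega_y,\qquad S:=f_{xx}+Pf,\qquad\text{where}\quad P:=\tfrac14\cosh2\omega-\tfrac32\omega_x^2+\tfrac12f^2 .
\end{equation}
Up to constant factors, $f$ and $S$ are the imaginary parts of the Pinkall--Sterling fields $\omega_\zeta$ and $\omega_{\zeta\zeta\zeta}-2\omega_\zeta^3$, where $\zeta=x+iy$.

\begin{proposition}\label{pro:sph}
The functions $f$ and $S$ are Jacobi fields. If they are linearly dependent, then every $y$-curve lies in a sphere or a plane.
\end{proposition}

\begin{proof}
Differentiating \eqref{gauss} and the expressions for $\kappa_g,\kappa_2$ with respect to $y$ gives
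\[
Lf=0,\qquad (\kappa_g)_y=e^{-\omega}(f_x-\omega_xf),\qquad(\kappa_2)_y=e^{-2\omega}f .
\]
The Wronskian of the last two functions is
\begin{equation}\label{wr}
(\kappa_2)_y(\kappa_g)_{yy}-(\kappa_2)_{yy}(\kappa_g)_y=e^{-3\omega}W,\qquad W:=ff_{xy}-f_xf_y-\omega_xf^3 .
\end{equation}
Since $(\kappa_g)_y=0$ along $\partial\Sigma$, we see that $f$ is a Jacobi field and that $W=0$ on $\partial\Sigma$.

Let $Q:=\cosh2\omega-P$, so that $S=-(f_{yy}+Qf)$. By \eqref{gauss},
\[
P_y=-\omega_{xx}f-3\omega_xf_x,\qquad Q_x=-ff_x-3\omega_xf_y .
\]
Hence $(\omega_xf^3)_x=-f^2P_y$ and $(\omega_xf^3)_y=-f^2Q_x$, and we obtain
\begin{equation}\label{key}
\begin{aligned}
W_x&=ff_{xxy}-f_{xx}f_y+f^2P_y=fS_y-Sf_y,\\
W_y&=ff_{xyy}-f_xf_{yy}+f^2Q_x=Sf_x-fS_x .
\end{aligned}
\end{equation}

The equality $W_{xy}=W_{yx}$ now reads $f\,LS=0$, and the equality $W_y=0$ on $\partial\Sigma$ reads $f\,(S_x-\omega_xS)=0$. So $S$ satisfies \eqref{jac2} wherever $f\neq0$. On an open set where $f=0$ we have $S=0$. On an open boundary arc where $f=0$ we also have $f_x=0$, and then $S=-(f_{yy}+Qf)$ gives $S=S_x=0$. By continuity, $S$ satisfies \eqref{jac2} everywhere.

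Assume that $f$ and $S$ are linearly dependent. By \eqref{key}, $W$ is constant, and so $W\equiv0$. By \eqref{wr} and analyticity, $(\kappa_g)_y$ and $(\kappa_2)_y$ are linearly dependent along each interior $y$-curve. Thus $c_1\kappa_g+c_2\kappa_2=c_3$ on that curve, for constants with $(c_1,c_2)\neq(0,0)$. We finish in the classical way (cf.\ \cite[Section 2]{CFM2}). By \eqref{frame}, the vector $p:=c_1e_1-c_2N-c_3X$ is constant along the curve. If $c_3\neq0$, the curve lies in the sphere $|c_3X+p|^2=c_1^2+c_2^2$. If $c_3=0$, then $p\neq0$ is orthogonal to $X_y$, and the curve is planar. The two boundary curves are spherical by hypothesis.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:4}

Fix $n\geq2$, a value $k_n$ as in Corollary \ref{cor:modes}, and $\alpha\in(0,1)$. Setting $u=\tau(k)t$, we regard the position $\psi_k$ and normal $N_k$ of $\Nod_k$ as maps of $(t,v)$ in the fixed annulus $M=[-1,1]\times(\R/2\pi\Z)$. Let $G\cong D_n\times\Z_2$ be the group generated by the reflections in $x_3=0$ and in the planes through the $x_3$-axis of longitudes $j\pi/n$, $j\in\Z$. These reflections act on $M$ by $t\mapsto-t$ and $v\mapsto2j\pi/n-v$, and $\psi_k,N_k$ are $G$-equivariant. A subscript $G$ will denote spaces of $G$-invariant functions.

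\subsection{The bifurcating family}
For $(k,w)$ near $(k_n,0)$ in $\R\times C_G^{2,\alpha}(M)$, consider the $G$-equivariant immersion
\begin{equation}\label{X}
X=(\cos w)\,\psi_k+R(k)(\sin w)\,N_k .
\end{equation}
On $\partial M$ we have $|\psi_k|=R(k)$ and $\psi_k\perp N_k$, so $|X|=R(k)$ there for every $w$. Let $H_X$ and $N_X$ be the mean curvature and unit normal of $X$, and put
\[
F(k,w):=\frac1{R(k)}\Big(2H_X-1,\ \langle X,N_X\rangle|_{\partial M}\Big)\in C_G^{\alpha}(M)\times C_G^{1,\alpha}(\partial M).
\]
Thus $F=0$ says that $X$ has $H=1/2$ and meets the sphere of radius $R(k)$ orthogonally along $\partial M$. In particular $F(k,0)=0$. The map $F$ is real analytic, because it is given by analytic expressions in $k,t,v,w$ and the derivatives of $w$, and H\"older spaces are Banach algebras.

Under a normal variation $wN$, the first variations of $2H$ and $N$ are $\Delta_\Sigma w+(\kappa_1^2+\kappa_2^2)w$ and $-\nabla w$. Since $\psi_k=R\nu$ on $\partial M$, we get $D_wF(k,0)=\cJ_k$. This operator is a compact perturbation of $w\mapsto(\Delta_\Sigma w,-w-R\,\partial_\nu w)$, which commutes with $G$ and is an isomorphism from $C^{2,\alpha}(M)$ onto $C^\alpha(M)\times C^{1,\alpha}(\partial M)$ by \cite[Theorem 6.31]{GT}. So $\cJ_k$ is Fredholm of index zero, both on the full spaces and on the $G$-invariant ones.

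We first solve, for $(w,\lambda)\in C_G^{2,\alpha}(M)\times\R$ in terms of $(k,s)$, the relaxed system
\begin{equation}\label{relax}
F(k,w)=(0,\lambda\cos nv),\qquad \ell(w):=\frac1\pi\int_0^{2\pi}w(1,v)\cos nv\,dv=s .
\end{equation}
Its linearization at $k=k_n$, $(w,\lambda)=(0,0)$ is
\[
(w,\lambda)\mapsto\big(\cJ_{k_n}w-(0,\lambda\cos nv),\ \ell(w)\big),
\]
which again has index zero. It is injective by Corollary \ref{cor:modes}(2), where now $\tilde c=0$ by symmetry and $c=\ell(w)$. Hence it is an isomorphism. By the analytic implicit function theorem \cite[Section 4.5]{BT}, system \eqref{relax} has a unique small solution $w(k,s),\lambda(k,s)$ for $(k,s)$ near $(k_n,0)$, and this solution is real analytic.

By uniqueness, $w(k,0)=0$ and $\lambda(k,0)=0$. So $\lambda=s\,\Lambda(k,s)$ with $\Lambda$ analytic. Differentiating \eqref{relax} with respect to $s$ at $s=0$, and applying Corollary \ref{cor:modes}(2) once more, we find
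\[
\Lambda(k,0)=b_n(k).
\]
In particular, $\Lambda(\cdot,0)$ has an isolated zero at $k_n$. In this situation Puiseux's theorem \cite[Chapter 7]{Fi} provides an integer $m\geq1$ and finitely many convergent power series in $\mu$, with constant term $k_n$, whose values are exactly the complex zeros of $\Lambda(\cdot,\mu^m)$ near $k_n$. Since $b_n$ changes sign at $k_n$, one of these zeros is real for each small real $\mu$. So one of the series, say $k(\mu)$, is real along a sequence $\mu\downarrow0$, and hence for all small real $\mu$.

Let $w_\mu:=w(k(\mu),\mu^m)$, and let $X_\mu$ be the immersion \eqref{X} associated to $(k(\mu),w_\mu)$. Then $\mu\mapsto X_\mu\in C^{2,\alpha}(M,\R^3)$ is real analytic, $X_0=\psi_{k_n}$, and
\begin{equation}\label{sol}
F(k(\mu),w_\mu)=0,\qquad \ell(w_\mu)=\mu^m .
\end{equation}
The first equation is an analytic elliptic equation for $w_\mu$, with an analytic oblique boundary condition. Solutions of class $C^{2,\alpha}$ to such problems are analytic up to the boundary \cite[Sections 6.7--6.8]{Mo}, so each $X_\mu$ is analytic on $M$. We define
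\[
\A_n(\mu):=\frac{1}{R(k(\mu))}\,X_\mu(M),\qquad\mu\in[0,\varepsilon),
\]
where $\varepsilon>0$ will be decreased when needed.

\begin{remark}
The family is also jointly analytic in $(\mu,t,v)$. Indeed, extend $k(\mu)$ and $w_\mu$ holomorphically to $\mu=\mu_1+i\mu_2$, and add the vanishing term $(\partial_{\mu_1}^2+\partial_{\mu_2}^2)w_\mu$ to the first component of $F(k(\mu),w_\mu)=0$. This gives an analytic boundary value problem for the real and imaginary parts of $w_\mu$, in the variables $(\mu_1,\mu_2,t,v)$. Along $\mu=0$ its linearization consists of two uncoupled elliptic oblique derivative problems. So the same regularity theorem, in its form for elliptic systems, applies near $\{0\}\times M$.
\end{remark}

\subsection{Embeddedness and symmetries}
Items (3) and (5) hold by construction, and $\A_n(0)$ is a piece of a nodoid. Item (2) holds because $X_\mu$ is $C^1$-close to the embedding $X_0$. For item (1), note that $|X_\mu|^2-R(k(\mu))^2$ vanishes on $\partial M$. For $\mu=0$, and hence for small $\mu$, this function is negative on $|t|\leq1/2$ and has positive derivative with respect to $|t|$ on $1/2\leq|t|\leq1$. So it is negative in the interior of $M$.

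To prove (6), let $\mu>0$ and let $\Phi$ be an isometry of $\R^3$ that preserves $\A_n(\mu)$. After composing with the reflection in $x_3=0$ if necessary, $\Phi$ preserves each boundary curve, and so it fixes their centers of mass. By the $G$-symmetry these points lie on the $x_3$-axis, and they are on opposite sides of $x_3=0$. Thus $\Phi$ fixes the axis pointwise, and acts on longitudes by $v\mapsto v_0\pm v$. By \eqref{bdry} and \eqref{X}, the upper boundary curve is
\[
v\mapsto\big(\sin\theta(v)\,e^{iv},\cos\theta(v)\big),\qquad\theta(v)=\phi(\tau)+w_\mu(1,v).
\]
Hence $\theta(v_0\pm v)=\theta(v)$. By \eqref{sol}, the $n$-th Fourier component of the even function $\theta$ is $\mu^m\cos nv\not\equiv0$. This forces $v_0\in\frac{2\pi}{n}\Z$, that is, $\Phi\in G$.

\subsection{Spherical curvature lines}\label{sec:43}
It remains to prove (4). For small $\mu$, the annulus $X_\mu$ has no umbilics, and has a principal frame $e_1,e_2$ close to that of the nodoid. Its boundary curves are curvature lines by Joachimsthal's theorem, and by continuity they are tangent to $e_2$. So Section \ref{sec:3} applies to $X_\mu$.

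The reflections $t\mapsto-t$ and $v\mapsto-v$ preserve both fundamental forms of $X_\mu$. Therefore they preserve $\omega$ and, as on the nodoid, they send $(\partial_x,\partial_y)$ to $(-\partial_x,\partial_y)$ and $(\partial_x,-\partial_y)$, respectively. By \eqref{fS}, the Jacobi fields $f$ and $S$ of $X_\mu$ belong to
\[
E:=\{w\in C^{2,\alpha}(M): w\text{ is even in $t$ and odd in $v$}\}.
\]
Let $E_0\subset E$ be the closed hyperplane given by $\int_0^{2\pi}w(1,v)\sin nv\,dv=0$. By Corollary \ref{cor:modes}(2), the Fredholm operator $\cJ_{k_n}$ is injective on $E_0$, and hence bounded below there. As $\mu\to0$, the operator \eqref{jac} of $X_\mu$ converges in norm to $\cJ_{k_n}$, because $X_\mu\to X_0$ in $C^{2,\alpha}$. So it is also injective on $E_0$ for small $\mu$, and its kernel in $E$ has dimension at most one. Thus $f$ and $S$ are linearly dependent, and Proposition \ref{pro:sph} gives (4). Theorem \ref{th:main} is proved. \qed

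\section{Discussion of the examples}\label{sec:5}

The mean curvature of $\A_n(0)$ is $H_n=R(k_n)/2$, and it is easy to estimate. On $[0,\tau]$ we have $r^2<r(\phi'+\cos\phi)=k^2-1$. We also have $z'<\phi'\cos\phi$, and so $z<1$. Since $|\psi|$ increases from $k-1$ to $R$, this gives $k-1<R(k)<k$. As $n-3/4<k_n<n$, we obtain \eqref{Hn}, a quantitative form of the statement in \cite{CFM} that $H_n\to\infty$. Note also that $\kappa_2<0<\kappa_1$ on $\Nod_k$, so $\A_n(\mu)$ is negatively curved for small $\mu$.

Our construction is local. Unlike the one in \cite{CFM}, it does not describe the complete surfaces that extend the annuli. We have not shown that $k_n$ is a simple zero of $b_n$, or its only zero. A simple zero would allow one to take $m=1$ and to dispense with Puiseux's theorem.

Finally, it is asked in \cite{CFM} whether all embedded free boundary CMC annuli in $\B^3$ are foliated by spherical curvature lines. By Lemma \ref{lem:sturm}, at most one of the numbers $b_j(k)$ vanishes for any given $k>1$. The argument of Section \ref{sec:43} therefore gives a positive answer for all annuli that, once scaled to $H=1/2$, have a parametrization that is sufficiently $C^{2,\alpha}$-close to some $\psi_k$ and equivariant under the reflections in $x_2=0$ and $x_3=0$. It would be interesting to know whether embeddedness alone forces $f$ and $S$ to be linearly dependent.

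\begin{thebibliography}{CFM2}

\bibitem[BPS]{BPS} R.G. Bettiol, P. Piccione, B. Santoro, Deformations of free boundary CMC hypersurfaces, \emph{J. Geom. Anal.} \textbf{27} (2017), 3254--3284.

\bibitem[BT]{BT} B. Buffoni, J. Toland, \emph{Analytic theory of global bifurcation}, Princeton University Press, 2003.

\bibitem[CFM]{CFM} A. Cerezo, I. Fern\'andez, P. Mira, Annular solutions to the partitioning problem in a ball, \emph{J. Reine Angew. Math.} (2025), arXiv:2212.07986.

\bibitem[CFM2]{CFM2} A. Cerezo, I. Fern\'andez, P. Mira, Free boundary CMC annuli in spherical and hyperbolic balls, \emph{Calc. Var. Partial Differential Equations} \textbf{64} (2025), Paper No. 37.

\bibitem[CG]{CG} O. Chodosh, M. Gianocca, Free boundary minimal surfaces of genus zero, preprint (2026), arXiv:2609.13054.

\bibitem[CR]{CR} M.G. Crandall, P.H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} \textbf{8} (1971), 321--340.

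\bibitem[Fi]{Fi} G. Fischer, \emph{Plane algebraic curves}, American Mathematical Society, 2001.

\bibitem[GT]{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[KS]{KS} M. Kilian, G. Smith, On the elliptic sinh-Gordon equation with integrable boundary conditions, \emph{Nonlinearity} \textbf{34} (2021), arXiv:2003.11501.

\bibitem[KPP]{KPP} M. Koiso, B. Palmer, P. Piccione, Bifurcation and symmetry breaking of nodoids with fixed boundary, \emph{Adv. Calc. Var.} \textbf{8} (2015), 337--370.

\bibitem[MP]{MP} R. Mazzeo, F. Pacard, Bifurcating nodoids, \emph{Contemp. Math.} \textbf{314} (2002), 169--186.

\bibitem[Mo]{Mo} C.B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[Nit]{Nit} J.C.C. Nitsche, Stationary partitioning of convex bodies, \emph{Arch. Rational Mech. Anal.} \textbf{89} (1985), 1--19.

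\bibitem[PZ]{PZ} D. Parise, J.J. Zhu, Uniqueness of free boundary minimal annuli, preprint (2026), arXiv:2609.17512.

\bibitem[PS]{PS} U. Pinkall, I. Sterling, On the classification of constant mean curvature tori, \emph{Ann. of Math.} \textbf{130} (1989), 407--451.

\bibitem[Sh]{Sh} M. Shiffman, On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes, \emph{Ann. of Math.} \textbf{63} (1956), 77--90.

\bibitem[SZ]{SZ} G. Smith, D. Zhou, The Morse index of the critical catenoid, arXiv:1609.01485.

\bibitem[Tr]{Tr} H. Tran, Index characterization for free boundary minimal surfaces, arXiv:1609.01651.

\bibitem[W]{W} H.C. Wente, Constant mean curvature immersions of Enneper type, \emph{Mem. Amer. Math. Soc.} \textbf{100} (1992), no. 478.

\bibitem[W2]{W2} H.C. Wente, Tubular capillary surfaces in a convex body, in \emph{Advances in geometric analysis and continuum mechanics}, International Press, 1995, 288--298.

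\end{thebibliography}

\end{document}
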